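\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\g}{g_{a\gamma\gamma}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\title{Searches for GeV-Scale ALPs in Untagged Two-Photon Data at $B$ Factories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ultra-peripheral collisions recorded at RHIC were recently proposed as a probe of axion-like particles with masses of 2--5 GeV, with a projected reach $\g\gtrsim4\times10^{-4}\GeV^{-1}$. Belle II has since reported limits at the level of $10^{-4}\GeV^{-1}$ from three-photon events. We show that both can be surpassed with existing $B$-factory data, using $\gamma\gamma\to a\to\gamma\gamma$ in events where neither beam lepton is detected. The dominant background is $e^+e^-\to\gamma\gamma$ with hard radiation from both beams, which we compute analytically. For the $1~\mathrm{ab}^{-1}$ collected by Belle, we project 95\% C.L. limits of $0.9$, $1.1$, $1.5$ and $2.0\times10^{-4}\GeV^{-1}$ at $m_a=2$, 3, 4 and 5 GeV. These are two to four times stronger than the best RHIC value. We also derive a leading-order floor of $(1.3$--$1.6)\times10^{-4}\GeV^{-1}$ on the expected limit of the Belle II search, valid even for perfect efficiency. Our projection lies below this floor for $2\GeV\leq m_a\lesssim4\GeV$.
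\end{abstract}
\maketitle

\section{Introduction}

Many attempts to answer the open questions of the Standard Model involve a spontaneously broken approximate symmetry, and hence a light pseudoscalar. Such \textit{axion-like particles} (ALPs) appear in string compactifications and in models of dark matter, and they typically couple to two photons~\cite{JR}.

Above 5 GeV this coupling is tightly constrained by ultra-peripheral collisions (UPCs) of lead ions at the LHC~\cite{KLLM,PbPb}. Fuyuto, Manzari and Murayama observed that the lower thresholds at RHIC give access to lighter ALPs. With $1.9~\mathrm{nb}^{-1}$ of PHENIX data, they projected a sensitivity $\g\gtrsim4\times10^{-4}\GeV^{-1}$ for $2\GeV\lesssim m_a\lesssim5\GeV$~\cite{FMM}.

Several results have appeared since. Knapen obtained a bound of about $4\times10^{-4}\GeV^{-1}$ from merged photons in ATLAS data, which weakens above 1 GeV~\cite{Knapen}. LHCb has searched for GeV-scale ALPs in Pb+Pb collisions~\cite{LHCb}. Belle II has analyzed $408~\mathrm{fb}^{-1}$ of $e^+e^-\to\gamma a\to3\gamma$ data, reaching the level of $10^{-4}\GeV^{-1}$ and reporting the strongest limits over nearly all of $0.17\GeV<m_a<5\GeV$~\cite{BelleII}. We take this last search as the benchmark to be improved upon.

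In this work we keep the process and signature of Ref.~\cite{FMM}, two photons balanced in transverse momentum in an otherwise empty detector, but take the initial photons from the beams of a $B$ factory. The scattered leptons escape along the beam pipe, so the events are \textit{untagged}.

The signature itself is not new. Crystal Ball used it to measure the $\pi^0$, $\eta$ and $\eta'$ widths and to search for other resonances up to 3 GeV~\cite{CB}. Dolan \textit{et al.} described it for ALPs at Belle II~\cite{Dolan}, and it has been studied for future high-energy colliders~\cite{Teles}. At $B$ factories it has been set aside because of beam backgrounds, which mainly affect low masses~\cite{Tutorial}, and no photon-fusion search has been published by Belle II~\cite{Review}. The closest sensitivity study is that of Acanfora \textit{et al.}, who require both leptons to be detected and assume $50~\mathrm{ab}^{-1}$~\cite{Acanfora}. To our knowledge, the irreducible background and the reach of the untagged search at a $B$ factory have not been worked out before.

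Our starting point is the Lagrangian
\begin{equation}
\mathcal L=\frac12(\partial_\mu a)^2-\frac12m_a^2a^2-\frac14\,\g\,aF_{\mu\nu}\tilde F^{\mu\nu},
\label{eq:L}
\end{equation}
with $\mathrm{BR}(a\to\gamma\gamma)=1$, as in Refs.~\cite{FMM,BelleII}. We do not use the $a\gamma Z$ coupling, which offers further probes in $Z$ decays~\cite{JS}. Like the result of Ref.~\cite{FMM}, ours is a projection and not an exclusion. No simulation is used: the numbers follow from the formulas and inputs given below.

\section{Photon--photon interaction}

We work in the $e^+e^-$ center-of-mass frame, with $\sqrt s=10.58\GeV$. A beam lepton emits a quasi-real photon with energy fraction $x$ and transverse momentum $q$ with probability~\cite{Budnev}
\begin{equation}
dn=\frac{\alpha}{2\pi}\frac{dx}{x}\,dq^2\left[\frac{1+(1-x)^2}{q^2+x^2m_e^2}-\frac{2(1-x)x^2m_e^2}{(q^2+x^2m_e^2)^2}\right].
\label{eq:dn}
\end{equation}
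Integrating over $q<p_0$, with $p_0\gg m_e$, gives $dn=(\alpha/2\pi)f(x)\,dx/x$, where
\begin{equation}
f(x)=\left[1+(1-x)^2\right]\ln\frac{p_0^2}{x^2m_e^2}-2(1-x).
\label{eq:f}
\end{equation}
The same splitting can instead produce a real photon and a quasi-real lepton~\cite{BFK}. If the lepton keeps a fraction $x$ of the energy, its spectrum is $(\alpha/2\pi)D(x)\,dx$, with
\begin{equation}
D(x)=\frac{f(1-x)}{1-x}.
\label{eq:D}
\end{equation}
In either case, a central system of mass $W$ and rapidity $y$ has $x_{1,2}=(W/\sqrt s)\,e^{\pm y}$ and $dx_1dx_2=dW^2dy/s$.

The squared $a\gamma\gamma$ amplitude, summed over polarizations, is $\g^2m_a^4/2$. Hence $\Gamma=\g^2m_a^3/64\pi$ and\footnote{This equals $4\pi^2(\Gamma/m_a^2)\,\delta(W-m_a)$, the standard normalization~\cite{Budnev}. It is twice the expression printed in Eq.~(7) of Ref.~\cite{FMM}.}
\begin{equation}
\sigma_{\gamma\gamma\to a}=\frac{\pi}{8}\,\g^2m_a^2\,\delta(W^2-m_a^2).
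\label{eq:sigma}
\end{equation}
For the couplings of interest the ALP is narrow and decays promptly. The decay is uniform in $c=|\cos\theta|\in[0,1]$, where $\theta$ is the photon polar angle in the pair rest frame. The signal is therefore
\begin{equation}
S\equiv\frac{d\sigma_a}{dy\,dc}=\frac{\alpha^2\g^2}{32\pi}\,f(x_1)f(x_2).
\label{eq:S}
\end{equation}

Lepton beams bring a background that has no counterpart in UPCs. Each beam can radiate a hard photon into the beam pipe, after which the leptons annihilate into two central photons. We call this double initial-state radiation (ISR). The annihilation cross section is
\begin{equation}
\frac{d\sigma_{e^+e^-\to\gamma\gamma}}{dc}=\frac{2\pi\alpha^2}{W^2}\,\frac{1+c^2}{1-c^2}.
\label{eq:ann}
\end{equation}
Folding it with Eq.~\eqref{eq:D}, and writing $u=\ln(W/m_a)$, we obtain
\begin{equation}
B\equiv\frac{d\sigma_{\rm ISR}}{du\,dy\,dc}=\frac{\alpha^4}{\pi s}\,D(x_1)D(x_2)\,\frac{1+c^2}{1-c^2}.
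\label{eq:B}
\end{equation}
The prefactor in Eq.~\eqref{eq:S} is $2.06\times10^{-3}$ fb for $\g=10^{-4}\GeV^{-1}$, and that in Eq.~\eqref{eq:B} is 3.14 fb.

An experiment cuts on $P_T=|\bm q_1+\bm q_2|<p_0$, whereas we have cut on $q_1$ and $q_2$ separately. The two prescriptions agree to the accuracy we need. For $q_i\gg m_e$ the measure is $d\ln q_1^2\,d\ln q_2^2$. Let $v<1$ be the ratio of the smaller to the larger momentum, and $\psi$ their relative azimuth. At fixed $v$ and $\psi$, the change of prescription moves the upper limit of $\ln\max(q_1^2,q_2^2)$ by
\begin{equation}
-\ln|1+ve^{i\psi}|^2=2\sum_{n\geq1}\frac{(-v)^n}{n}\cos n\psi ,
\end{equation}
which averages to zero over $\psi$. For the signal, linear polarization adds $-4(1-x_1)(1-x_2)\cos2\psi$ to the product of the factors $1+(1-x_i)^2$. This picks out the term $n=2$ and shifts $f(x_1)f(x_2)$ by $-4(1-x_1)(1-x_2)$, which is below 1\%. We neglect this shift, together with corrections of order $p_0^2/E_T^2$, where $E_T$ is the transverse energy of a central photon.

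\section{Analysis \& Background}

We base the selection on Belle's untagged measurement of $\gamma\gamma\to\pi^0\pi^0$, which covered $W\leq4\GeV$~\cite{Belle08}. One of its triggers required only 1.15 GeV of calorimeter energy in $17^\circ<\theta_{\rm lab}<128.7^\circ$, and no software filter was applied. The mass resolution was 1.9\% on the low side of a peak and 1.3\% on the high side. Belle checked it with $\eta'\to\gamma\gamma$ events from two-photon collisions, so our final state has already been recorded and reconstructed there, at a lower mass.

The trigger region corresponds to center-of-mass pseudorapidities $-1.15<\eta<1.49$. We require:
\begin{itemize}
\item no tracks and exactly two photons, both with $|\eta|<1.1$;
\item $P_T<p_0=0.15\GeV$;
\item $|y|<Y$, with $Y$ given in Table~\ref{tab:J}.
\end{itemize}
The first condition means $c<c_y\equiv\tanh(1.1-|y|)$, and it gives $E_T\gtrsim0.6\GeV$ for $W\geq2\GeV$. The third keeps $x_{1,2}<0.83$ throughout the mass windows used below. It thus removes annihilation with no ISR, or with ISR from only one beam, for which some $x_i=1$.

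We take a Gaussian resolution $\sigma_u=1.6\%$ in $u$. We assume an efficiency $\epsilon=0.6$ inside the fiducial region, to allow for conversions, resolution tails, and trigger and veto losses. The full Belle sample has $L\simeq1~\mathrm{ab}^{-1}$~\cite{Brodzicka}.

We write the total smooth background as $\kappa B$. To choose $\kappa$, we estimate the other contributions relative to $B$, at $y=0$ and central angles. The ratio of photon to lepton flux is $r=f(x)/[xD(x)]$. It equals 8.2 at $W=2\GeV$ and 5.6 at 2.5 GeV, and it falls with $W$. Pairs of numbers below refer to these two masses.

Higher-order radiation changes each factor $D$ by an amount of order $(\alpha/\pi)\ln(p_0^2/m_e^2)\simeq3\%$. We allow 0.1 for this and for the power-suppressed QED contributions, such as double radiative Bhabha scattering with both leptons lost.

Light-by-light scattering, a leading background at RHIC, is minor here. At $90^\circ$ the one-loop cross section~\cite{Bern} is about $10^{-3}$ of Eq.~\eqref{eq:ann}, even with all fermions up to the $\tau$ treated as massless. Multiplying by $r^2$ gives 0.07 and 0.03.

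A $\pi^0\pi^0$ pair mimics the signal if each pion yields a photon below the 70 MeV threshold of Ref.~\cite{Belle08}. This has probability about $0.14\GeV/E_\pi$ per pion. We take 10 nb and 2 nb as representative cross sections for $c<0.8$~\cite{Belle08,Belle09}, to be compared with 45 nb and 29 nb from Eq.~\eqref{eq:ann}. After multiplying by $r^2$, the contributions are 0.3 and 0.03.

Compton scattering of a quasi-real photon on a quasi-real lepton occurs at $5r$ times the rate $B$. A lepton whose track is missed is bent by the 1.5 T field. It then acquires an apparent $P_T$ of 0.2--0.3 GeV and usually fails the cut. A lepton can also pass all but 0.1 GeV of its energy to a photon in the inner material. For 5\% of a radiation length the probability is about $0.05\times(0.1\GeV/E_e)$, which gives 0.2 and 0.1.

These estimates add up to about 0.7 and 0.3, and they decrease at larger masses. We therefore set $\kappa=2$ at 2 GeV and $\kappa=1.5$ from 2.5 GeV upward. Beam-induced, cosmic and out-of-time clusters cannot be computed in this way. We assume that timing requirements and the balance of two photons with $E_T\gtrsim0.6\GeV$ keep them within the remaining allowance, and we state below how large $\kappa$ may become.

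To set limits we use the same Asimov statistic~\cite{Cowan} and one-sided 95\% C.L. criterion, $q_\mu=2.71$, as Ref.~\cite{FMM}. For signal and background counts $s_i\ll b_i$ it reduces to $q_\mu=\sum_is_i^2/b_i$. We bin in $y$ and $c$ as well as in mass.

We do not assume that the background is known. In each $(y,c)$ bin it is fitted with a free cubic polynomial over $|u|<N\sigma_u$. Taking the statistical weight to be constant over this window, the fit removes the projection of the Gaussian peak onto the Legendre polynomials $P_0,\dots,P_3$. The odd ones do not contribute. Subtracting the squared projections on $P_0$ and $P_2$ from the squared norm of the peak leaves
\begin{equation}
\frac1\Delta=\frac1{\sigma_u}\left[\frac1{2\sqrt\pi}-\frac1{2N}-\frac5{8N}\left(1-\frac3{N^2}\right)^2\right].
\label{eq:Delta}
\end{equation}
We choose $N=10$, so that the effective width of the peak is $\Delta=5.77\,\sigma_u=0.0923$. Equations~\eqref{eq:S} and~\eqref{eq:B} now give
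\begin{equation}
q_\mu=\frac{\epsilon L}{\kappa\Delta}\int dy\,dc\,\frac{S^2}{B}
=\frac{\epsilon L}{\kappa\Delta}\,\frac{\g^4\,s}{1024\pi}\,J ,
\label{eq:q}
\end{equation}
where, after the integration over $c$,
\begin{align}
J&=2\int_0^Y dy\,\left(2\arctan c_y-c_y\right)\Phi(y),\label{eq:J}\\
\Phi(y)&=\frac{[f(x_1)f(x_2)]^2}{D(x_1)D(x_2)}\bigg|_{W=m_a}.\nonumber
\end{align}
The integrand is smooth, and Table~\ref{tab:J} gives $J$ from the three-point Simpson rule. For example, at $m_a=2\GeV$ and $y=0$ one has $x=0.189$, $f=22.74$, $D=14.58$ and $\Phi=1257$. Solving $q_\mu=2.71$ gives the projected limit
\begin{equation}
g_{95}=\frac{4.19\times10^{-4}}{\mathrm{GeV}}
\left[\frac{\kappa}{J}\,\frac{0.6~\mathrm{ab}^{-1}}{\epsilon L}\,\frac{\sigma_u}{1.6\%}\right]^{1/4}.
\label{eq:reach}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{c|c|ccc|c|c}
$m_a$ (GeV)&$Y$&$\Phi(0)$&$\Phi(Y/2)$&$\Phi(Y)$&$J$&$J_{3\gamma}^{\max}$\\\hline
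2&0.8&1257&1098&706&802&33.1\\
2.5&0.8&780&653&362&477&22.3\\
3&0.8&488&390&182&286&16.4\\
4&0.6&191&159&85.5&92.7&10.0\\
5&0.4&73.9&65.9&45.0&26.8&6.24
\end{tabular}
\caption{Inputs to Eq.~\eqref{eq:J} and the resulting $J$. The angular factor $2\arctan c_y-c_y$ equals 0.550, 0.527, 0.508, 0.483, 0.404 and 0.276 at $y=0$, 0.2, 0.3, 0.4, 0.6 and 0.8. The last column is the bound~\eqref{eq:J3} for the three-photon channel.}
\label{tab:J}
\end{table}

As a check, take $m_a=2\GeV$ and $\g=10^{-4}\GeV^{-1}$. The fiducial signal is 0.97 fb, or 580 events. Double ISR gives 940 fb per unit of $u$, so there are $1.0\times10^5$ background events within $\Delta$ for $\kappa=2$. Simple counting gives a significance of 1.8, close to $\sqrt{q_\mu}=1.9$. The signal is about 0.5\% of the background, so the mass spectrum must be smooth, or understood, at the per-mille level on the scale of the resolution. Fully reconstructed $\pi^0\pi^0$ and Compton events provide much larger control samples for the reducible components.

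The charmonium states $X$ produce true peaks. A state of spin $j$ has the same total rate as an ALP with
\begin{equation}
g_X^2=64\pi(2j+1)\,\frac{\Gamma_X\,\mathrm{BR}(X\to\gamma\gamma)^2}{m_X^3}.
\end{equation}
The values in Ref.~\cite{PDG} give $g_X\simeq0.8$, 0.5 and $0.6\times10^{-4}\GeV^{-1}$ for $\eta_c$, $\chi_{c0}$ and $\chi_{c2}$. Subtracting a peak with a 100\% uncertainty multiplies $g_{95}$ locally by $(1+2.71\,g_X^4/g_{95}^4)^{1/4}$. For $1~\mathrm{ab}^{-1}$ this factor is largest at the $\eta_c$, where it is 1.14.\\

We next compare with the three-photon search~\cite{BelleII}. Its observed limit fluctuates with mass, so we compare expected sensitivities, under the same statistical criterion. To avoid modeling its selection, we bound the analogue of $J$ for \emph{any} selection, at leading order.

Let $p_\mp$ be the beam momenta, $k_0$ the recoil photon and $k_{1,2}$ the photons of the candidate pair. Define $A_i=2p_-\!\cdot k_i$, $B_i=2p_+\!\cdot k_i$, $\tau=m_a^2/s$ and $\beta=1-\tau$. Then $A_0,B_0=s\beta(1\mp C)/2$, where $C$ is the cosine of the polar angle of $k_0$. The spin-averaged squared amplitudes for $e^+e^-\to\gamma a$~\cite{Dolan} and for $e^+e^-\to3\gamma$ in QED~\cite{BK} are
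\begin{align}
|\mathcal M_a|^2&=\frac{e^2\g^2}{4s}\,(A_0^2+B_0^2),\\
|\mathcal M_{3\gamma}|^2&=4e^6s\,\frac{T_0+T_1+T_2}{\prod_{i=0}^2A_iB_i},
\end{align}
with $T_i=A_iB_i(A_i^2+B_i^2)$. The signal has total cross section $\sigma_{\gamma a}=\alpha\g^2\beta^3/24$. It is distributed as $\frac38(1+C^2)\,dC$, and uniformly in the decay solid angle $\Omega$.

The three-photon phase space equals the $\gamma a$ phase space times $(W^2/16\pi^2)\,du\,d\Omega/4\pi$. This includes the factor $3/3!$ for the choice of a pair among identical photons. At each point of phase space, the ratio of the signal to the background per unit of $u$ is therefore
\begin{equation}
\frac{S_{3\gamma}}{B_{3\gamma}}=\frac{\g^2\,s}{256\,\alpha^2\tau}\,\frac{\omega}{1+(T_1+T_2)/T_0},
\label{eq:ratio}
\end{equation}
where $\omega=16A_1A_2B_1B_2/s^4$. The arithmetic--geometric mean inequality gives
\begin{equation}
T_1+T_2\geq2(A_1B_1)^2+2(A_2B_2)^2\geq\frac{s^4\omega}{4},
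\end{equation}
while $T_0=s^4\beta^4(1-C^4)/8\leq s^4\beta^4/8$. The last factor in Eq.~\eqref{eq:ratio} is thus at most $h(\omega)=\omega/(1+2\omega/\beta^4)$.

Let $\theta_\mp$ be the angles between $k_1$ and $p_\mp$ in the pair rest frame. Since $A_1+A_2=s-A_0$, we have $A_1A_2=\frac14(s-A_0)^2\sin^2\theta_-$, and likewise for $B_1B_2$. Hence
\begin{equation}
\omega=\left[\tau+\tfrac14\beta^2(1-C^2)\right]^2\sin^2\theta_-\sin^2\theta_+ .
\end{equation}
We now average over the signal distribution. At fixed $C$, the Cauchy--Schwarz inequality gives $\langle\sin^2\theta_-\sin^2\theta_+\rangle\leq\langle\sin^4\theta\rangle=8/15$. With $\langle1-C^2\rangle=3/5$ and $\langle(1-C^2)^2\rangle=16/35$, it follows that
\begin{equation}
\langle\omega\rangle\leq\bar\omega\equiv\frac8{15}\left(\tau^2+\frac{3\tau\beta^2}{10}+\frac{\beta^4}{35}\right).
\end{equation}
The function $h$ is increasing and concave, so $\langle h(\omega)\rangle\leq h(\bar\omega)$ by Jensen's inequality. The integral of $S_{3\gamma}^2/B_{3\gamma}$ equals $\sigma_{\gamma a}\langle S_{3\gamma}/B_{3\gamma}\rangle$. In the normalization of Eq.~\eqref{eq:q}, we conclude that
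\begin{equation}
J_{3\gamma}\leq J_{3\gamma}^{\max}=\frac{\pi\beta^3}{6\alpha\tau}\,\frac{\bar\omega}{1+2\bar\omega/\beta^4}.
\label{eq:J3}
\end{equation}
Cuts and classifiers discard or merge regions of phase space. Neither operation can increase $\sum_is_i^2/b_i$, so the bound applies to them too.

Table~\ref{tab:J} shows that $J$ exceeds $J_{3\gamma}^{\max}$ by a factor of 24 at 2 GeV and 4 at 5 GeV. The three-photon channel recovers much of this through a kinematic fit, which gives a mass resolution of 10--16 MeV. Belle II fits a quadratic background over $\pm20$ times the resolution~\cite{BelleII}, for which Eq.~\eqref{eq:Delta} gives $\Delta=4.42\,\sigma_u$. We insert the most favorable values $\sigma_u=10~\mathrm{MeV}/m_a$ and $\epsilon=\kappa=1$ in Eq.~\eqref{eq:q}, with $L=408~\mathrm{fb}^{-1}$. The result is the floor on the expected limit shown in Table~\ref{tab:g}. It is consistent with the level quoted by Belle II, whose actual selection keeps only 25--35\% of the signal.

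\begin{table}[t]
\centering
\begin{tabular}{c|c|ccc|c}
$m_a$&&\multicolumn{3}{c|}{Untagged (this work)}&$3\gamma$ floor\\
(GeV)&$\kappa$&$1~\mathrm{ab}^{-1}$&$1.9~\mathrm{ab}^{-1}$&$50~\mathrm{ab}^{-1}$&$408~\mathrm{fb}^{-1}$\\\hline
2&2&0.94&0.80&0.35&1.35\\
2.5&1.5&0.99&0.84&0.37&1.40\\
3&1.5&1.13&0.96&0.42&1.45\\
4&1.5&1.49&1.27&0.56&1.52\\
5&1.5&2.04&1.74&0.77&1.62
\end{tabular}
\caption{Expected 95\% C.L. limits on $\g$, in units of $10^{-4}\GeV^{-1}$. In these units the best value projected for RHIC~\cite{FMM} is 4. The entries at 3 GeV assume that the $\eta_c$ peak is subtracted exactly. With a 100\% uncertainty on its yield, 1.13 becomes 1.28.}
\label{tab:g}
\end{table}

Table~\ref{tab:g} also lists our projections from Eq.~\eqref{eq:reach}. The $1.9~\mathrm{ab}^{-1}$ column adds the roughly $0.9~\mathrm{ab}^{-1}$ already collected by Belle II~\cite{Knapen}. Belle II has a similar calorimeter trigger~\cite{BelleII}, and this column assumes that its software filter also kept the events.

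With Belle data alone, the untagged search goes below the three-photon floor up to about 4 GeV. At the lower masses the gain is not only a matter of luminosity. For equal $\epsilon L$, the statistic $q_\mu$ is larger than in the three-photon channel by at least a factor of 2.9, 2.7 and 1.8 at $m_a=2$, 2.5 and 3 GeV. At these masses, the Belle projection stays below the floor for $\kappa$ up to about 8, 6 and 4. At 4 GeV the advantage relies on the larger data set, and at 5 GeV we do not establish one.

These statements assume that the events were preserved for the full Belle sample. Restricting to the $223~\mathrm{fb}^{-1}$ of the all-neutral analysis in Ref.~\cite{Belle09} would weaken the limits by a factor of 1.46, bringing them to about the level of the floor at 2--2.5 GeV. Near and above 4 GeV, the effect of Bhabha vetoes on the trigger also needs to be checked.\\

Finally, the RHIC yield can be normalized directly to data. With the unpolarized photon fluxes used in Ref.~\cite{FMM}, ALPs and $e^+e^-$ pairs are produced from the same luminosity. The cross section $d\sigma/dc$ for $\gamma\gamma\to e^+e^-$ is twice Eq.~\eqref{eq:ann}, and so is at least $4\pi\alpha^2/W^2$. Equation~\eqref{eq:sigma} gives $\int\sigma_{\gamma\gamma\to a}\,dW=\pi\g^2m_a/16$. In any common fiducial region, therefore,
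\begin{equation}
\sigma_a\leq\frac{\g^2m_a^3}{64\alpha^2}\,\frac{d\sigma_{e^+e^-}}{dW}\bigg|_{W=m_a}.
\label{eq:ee}
\end{equation}

With its UPC trigger, PHENIX measured $d^2\sigma_{e^+e^-}/dWdy=86\pm28~\mu\mathrm{b/GeV}$ for $2\GeV<W<2.8\GeV$. Of the pairs with $|y|<0.35$, a fraction 1.10\% have both leptons in $|\eta|<0.35$, and the spectrum falls as $e^{-1.9W/\mathrm{GeV}}$~\cite{PHENIX}. The right-hand side of Eq.~\eqref{eq:ee} is then largest at 2 GeV, where $d\sigma_{e^+e^-}/dW\simeq1.3~\mu\mathrm{b/GeV}$. This gives $\sigma_a\lesssim3$ nb for $\g=10^{-3}\GeV^{-1}$. The two PHENIX arms cover half of the azimuth~\cite{PHENIX}, whereas Ref.~\cite{FMM} assumed full coverage. A sample of $1.9~\mathrm{nb}^{-1}$ thus contains at most about 0.5 expected signal events at $\g=4\times10^{-4}\GeV^{-1}$. In this mass interval the RHIC projection appears optimistic, and using its quoted value understates our gain.

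\section{Conclusions}

We have computed the sensitivity of untagged $\gamma\gamma\to a\to\gamma\gamma$ events at the $B$ factories to photon-coupled ALPs. The background is dominated by annihilation with double ISR, and the reach is given by the one-dimensional integral~\eqref{eq:J} and Eq.~\eqref{eq:reach}. The existing Belle sample can probe $\g\simeq(0.9$--$2.0)\times10^{-4}\GeV^{-1}$ for $2\GeV\leq m_a\leq5\GeV$, a factor of two to four beyond the best RHIC projection. Below about 4 GeV it also goes beyond the expected limit of the Belle II three-photon search, even when that search is granted perfect efficiency.

The signal, the double-ISR background and the bound~\eqref{eq:J3} are leading-order calculations. The efficiency and the factor $\kappa$ are estimates that the collaborations must confirm, although they enter the limit only through a fourth root. We have not made a point-by-point comparison with the observed curves of Refs.~\cite{BelleII,LHCb}.

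We also do not claim to surpass projections for data yet to be collected. At 3 GeV and $50~\mathrm{ab}^{-1}$, the double-tag study~\cite{Acanfora} finds $2.9\times10^{-5}\GeV^{-1}$ with its central treatment of empty simulation bins and $5.9\times10^{-5}\GeV^{-1}$ with its most conservative one. Our value, $4.2\times10^{-5}\GeV^{-1}$, includes efficiency losses and a fitted background, and it lies between the two. The untagged, double-tag and three-photon samples are disjoint and can be combined. The untagged search can begin now, by extending to higher masses the diphoton spectrum that Belle has already used for calibration.

\end{document}
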